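\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}

\title{A short proof of cosmological rigidity in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galloway, Ling and Ohanyan showed that a null geodesically complete
$3$-dimensional spacetime which obeys the dominant energy condition and has a
compact non-spherical Cauchy surface contains no null lines, and they deduced a
Bartnik-type splitting theorem. We give a short proof of their theorem which
avoids the theory of marginally outer trapped surfaces and constructs no
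foliation. A null line lies in a totally geodesic null cylinder. If the cylinder
is contractible in spacetime, causal theory and the topology of the plane give a
contradiction. If it is not, Penrose's argument, applied to graphs in the
cylinder, shows that the spacetime is $\R^{1,1}\times S^1$. Their splitting
theorem for null foliated spacetimes then follows as a corollary.

\medskip
\noindent\emph{Keywords:} Bartnik's splitting conjecture, null line, dominant
energy condition

\noindent\emph{MSC2020:} 53C50, 53C24
\end{abstract}

\tableofcontents

\section{Introduction}

The Hawking--Penrose singularity theorem assumes a genericity condition, and one
expects that only very special spacetimes escape its conclusion when that
condition is dropped. In the spatially closed case Bartnik \cite{Bartnik} made
this precise, in terms of the strong energy condition (SEC).

\begin{Conjecture}[Bartnik]
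A timelike geodesically complete spacetime with a compact Cauchy surface $V$
which obeys the SEC is isometric to a product $(\R\times V,-dt^2+h)$.
\end{Conjecture}

The usual approach is to look for a timelike line, that is, an inextendible
timelike geodesic which maximizes between any two of its points, and then to
apply the following theorem of Eschenburg \cite{Eschenburg}.

\begin{Theorem}[Lorentzian splitting]\label{thm:LS}
If a globally hyperbolic, timelike geodesically complete spacetime obeys the SEC
and contains a timelike line, then it is isometric to $(\R\times V,-dt^2+h)$ for
a complete Riemannian manifold $(V,h)$ of nonnegative Ricci curvature.
\end{Theorem}

A compact Cauchy surface guarantees a causal line, but that line may be null
\cite{EG}. Galloway, Ling and Ohanyan \cite{GLO} recently excluded null lines in
three dimensions, assuming null completeness, the dominant energy condition (DEC)
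and non-spherical topology. Their result is Theorem~\ref{thm:main} below. (A proof
of the full conjecture was announced in \cite{MO}, while the later paper
\cite{GLO} records it as open. We make no use of that announcement.)

The proof in \cite{GLO} starts from the totally geodesic null hypersurface $N$
through a null line, whose section $\Sigma$ is a marginally outer trapped circle.
For separating $\Sigma$ it uses the stability operator, foliations of constant
null expansion, and compactness and surgery results for such circles. For
nonseparating $\Sigma$ it obtains a null foliation of spacetime from \cite{GL},
and then shows by a long analysis that such a spacetime is flat.

We keep the starting point, but divide the cases according to whether $\Sigma$ is
contractible. None of the tools just listed is then needed.
\begin{itemize}
\item If $\Sigma$ is contractible, then, up to time reversal, some observer in the
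universal cover has a bounded particle horizon. We enlarge the region inside it
until it meets one of its translates. The outer boundary of their union contains
a null line, and this forces a deck transformation to map a disc into itself.
\item If $\Sigma$ is not contractible, we work inside $N$. The transversal null
expansion of a graph $v=f(x)$ is an ordinary differential expression in $f$, which
by Penrose's argument cannot have a strict sign. Two choices of $f$ show that $N$
is flat and that there is no focusing transversal to $N$. The transversal
exponential map is then an isometry from $\R^{1,1}\times S^1$.
\end{itemize}
Besides standard causal theory and surface topology, we quote only
Theorem~\ref{thm:LS} and Galloway's null splitting theorem, both of which are also
used in \cite{GLO}.

Several ingredients have precedents. The reduction to a circle, the use of covers
in Penrose's argument \cite{Penrose}, Lemma~\ref{lem:DEC}, and the passage from
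the absence of null lines to the splitting are as in \cite{GLO}.
Lemma~\ref{lem:nofocus} is a variant of the rigid Penrose theorems of
\cite{EGP,GL}, with a different proof. Equation \eqref{eq:mono} is the $2+1$ form
of a standard identity on non-expanding horizons \cite{ABL}, and the DEC plays a
similar role in \cite{Ida,GSW}. Null lines were related to particle horizons by
Gao and Wald \cite{GW}.

Section~\ref{sec:prelim} collects background. Section~\ref{sec:main} proves the
main theorem, with the noncontractible case deferred to
Section~\ref{sec:cylinder}. Section~\ref{sec:foliated}, which is not needed for
the main theorem, derives from it the second theorem of \cite{GLO}.

\section{Preliminaries}\label{sec:prelim}

From now on spacetimes are smooth, connected, time-oriented and $3$-dimensional,
with signature $(-++)$. We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and
$G$ denotes the Einstein tensor. The SEC requires $\Ric(X,X)\ge0$ for timelike
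$X$, and the null energy condition (NEC) requires the same for null $X$. The DEC
requires $G(X,Y)\ge0$ for future causal $X,Y$. It implies the NEC, because
$G(X,X)=\Ric(X,X)$ for null $X$. These conditions and null completeness are
preserved by coverings and by time reversal.

\subsection{Causal theory and null lines}

On a globally hyperbolic spacetime $M$ we fix a Cauchy temporal function
$t\colon M\to\R$ \cite{BS}. Its level sets $V_s=\{t=s\}$ are smooth spacelike
Cauchy surfaces, and the gradient lines of $t$ identify $M$ with $\R\times V_0$.
The lift of $t$ to a cover is a Cauchy temporal function invariant under deck
transformations. We use the following standard facts and their time duals; see
\cite{BEE,ONeill}.
\begin{itemize}
\item[(C1)] If $X$ is compact, then $J^+(X)$ is closed and $J^+(X)\cap V_s$ is
compact. For $t(p)<s$, the set $J^+(p)\cap V_s$ is the closure of
$I^+(p)\cap V_s$, and it depends continuously on $p$ in the Hausdorff distance.
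\item[(C2)] If $X\subset\{t<s\}$ is connected, so are $J^+(X)\cap V_s$ and
$I^+(X)\cap V_s$. (Project along the gradient lines of $t$.)
\item[(C3)] A sequence of inextendible causal curves, parametrized by $t$ and
meeting a fixed compact set, has a subsequence converging locally uniformly to an
inextendible causal curve.
\item[(C4)] If $S$ is a spacelike circle, each point of $\partial J^+(S)\setminus S$
is the endpoint of a null geodesic normal to $S$ which has no focal point before
that endpoint \cite[Thm.~10.51]{ONeill}.
\end{itemize}

A null hypersurface $N$ with future null generator field $k$ is \emph{totally
geodesic} if $\nabla_Xk$ is a multiple of $k$ for all $X\in TN$. Equivalently,
$\nabla_XY$ is tangent to $N$ whenever the fields $X,Y$ are. For brevity, a
\emph{horizon} will mean a smooth, connected, properly embedded, achronal, totally
geodesic null hypersurface. A \emph{null line} is an achronal inextendible causal
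curve; such a curve is a null geodesic up to parametrization.

\begin{Theorem}[Null splitting {\cite[Thm.~IV.1]{Galloway}}; for this form see
{\cite[Rem.~2.2]{GS}}]\label{thm:NS}
Let $\eta$ be a null line in a null geodesically complete spacetime obeying the
NEC. Then the components of $\partial I^+(\eta)$ and $\partial I^-(\eta)$ which
contain $\eta$ coincide and form a horizon.
\end{Theorem}

The generators of a horizon $N$ are inextendible, so each crosses $V_s$ exactly
once, transversally. Hence $N\cong\R\times(N\cap V_s)$, and the \emph{section}
$N\cap V_s$ is a connected, properly embedded curve. If the section is compact, it
is a circle. In that case, moving $N$ slightly along a timelike flow shows that
$I^+(N)\cap V_s$ and $I^-(N)\cap V_s$ contain one-sided collars of this circle, on
opposite sides.

\subsection{Curvature in a null frame}

A \emph{null frame} $(k,\ell,e)$ consists of future null vectors $k,\ell$ with
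$g(k,\ell)=-1$ and a unit vector $e$ orthogonal to both. In such a frame
\[
\Ric(Y,Z)=g(R(e,Y)Z,e)-g(R(k,Y)Z,\ell)-g(R(\ell,Y)Z,k).
\]
Inserting the frame vectors and solving for the components of $R$ gives
\begin{equation}\label{eq:curv}
\begin{aligned}
R(e,k)k&=G(k,k)\,e-G(k,e)\,k,\\
R(\ell,k)k&=G(k,e)\,e-G(e,e)\,k,\\
g(R(\ell,e)k,e)&=G(k,\ell).
\end{aligned}
\end{equation}
These identities and the next lemma also hold with $k$ and $\ell$ interchanged.

\begin{Lemma}[Equality in the DEC]\label{lem:DEC}
Assume the DEC. If $G(k,k)=0$, then $G(k,e)=0$. If also $G(k,\ell)=0$, then
$G=\rho\,k^\flat\otimes k^\flat$ with $\rho\ge0$; in particular $G(e,e)=0$.
\end{Lemma}

\begin{proof}
Let $Y$ be future causal with $G(k,Y)=0$. The vectors $k+se+\frac12s^2\ell$ are
future null, so $s\mapsto G(k+se+\frac12s^2\ell,Y)$ has a minimum at $s=0$. Thus
$G(e,Y)=0$. The choice $Y=k$ gives the first claim. If also $G(k,\ell)=0$, then
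$G(k,\cdot)=0$. Every future causal $Y$ is then allowed, so $G(e,\cdot)=0$. Only
$\rho=G(\ell,\ell)\ge0$ remains.
\end{proof}

\section{Null lines and splitting in $2+1$ dimensions}\label{sec:main}

We now state the theorem to be proved, \cite[Thm.~3.1]{GLO}.

\begin{Theorem}\label{thm:main}
Suppose that the $3$-dimensional spacetime $(M,g)$ is null geodesically complete,
obeys the DEC, and has a smooth compact spacelike Cauchy surface $V$.
\begin{itemize}
\item[(i)] Unless $V$ is $S^2$ or $\R P^2$, there is no null line in $M$.
\item[(ii)] If $M$ has no null line, obeys the SEC and is timelike geodesically
complete, then $(M,g)\cong(\R\times V,-dt^2+h)$. The metric $h$ is flat unless $V$
is $S^2$ or $\R P^2$.
\end{itemize}
\end{Theorem}

The contractible case rests on the following proposition, which needs only the NEC.

\begin{Proposition}[Particle horizons in the universal cover]\label{prop:particle}
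Let $\widetilde M$ be the universal cover of a null geodesically complete spacetime
which obeys the NEC and whose Cauchy surfaces are closed orientable surfaces of
positive genus. Then $I^+(\gamma)\cap\widetilde V_0$ is unbounded for every
inextendible causal curve $\gamma$ in $\widetilde M$.
\end{Proposition}

\begin{proof}
We drop the tildes and parametrize causal curves by $t$. Each $V_s$ is
topologically a plane, on which the deck group acts freely, isometrically and
cocompactly. Choose points $q_1,\dots,q_n\in I^+(V_0)$ such that the translates of
the open sets $O_a=I^-(q_a)\cap V_0$ cover $V_0$, and let $d$ bound the diameters
of these sets. Suppose that $I^+(\gamma)\cap V_0$ is bounded. Then it lies in a
closed ball $B\subset V_0$ with center $\gamma(0)$ and radius $r>nd$.

\medskip\noindent\emph{Step 1: a wide future set with compact sections.}
For $j\ge1$ the set
\[
Y_j=\{p\in V_{-j}: J^+(p)\cap V_0\subset B\}
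\]
is compact and contains $\gamma(-j)$, by (C1). Let $C_j$ be its component
containing $\gamma(-j)$. Then $J^+(C_j)\cap V_0$ contains a point at distance $r$
from $\gamma(0)$. Otherwise $Y_j$ would be a neighborhood of $C_j$ by (C1), making
$C_j$ open as well as compact in the plane $V_{-j}$. Moreover
\begin{equation}\label{eq:nested}
J^+(C_{j+1})\cap V_{-j}\subset C_j,
\end{equation}
because the left side is connected, lies in $Y_j$ and contains $\gamma(-j)$.

Let $Z$ be the union of all inextendible causal curves which meet every $C_j$. By
(C3) this family of curves is compact, so $Z$ is closed. By \eqref{eq:nested} and
(C3),
\[
Z\cap V_s=\bigcap_{j>|s|}J^+(C_j)\cap V_s,
\]
a decreasing intersection of nonempty compact connected sets. Hence $J^+(Z)=Z$,
each $Z\cap V_s$ is nonempty, compact and connected, and $Z\cap V_0$ has diameter
at least $r$.

\medskip\noindent\emph{Step 2: $Z$ meets a translate of itself.}
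If $Z$ meets $\tau O_a$ for a deck transformation $\tau$, then $\tau q_a\in Z$. So
if $Z$ were disjoint from all its nontrivial translates, it would meet at most one
translate of each $O_a$. The connected set $Z\cap V_0$ would then be covered by
$n$ open sets of diameter at most $d$, contrary to $r>nd$. Thus there are
$\tau\ne\mathrm{id}$ and $s\in\R$ with $Z\cap\tau Z\cap V_s\ne\emptyset$. Put
$U=Z\cup\tau Z$. Then $J^+(U)=U$, and $U\cap V_s$ is connected.

\medskip\noindent\emph{Step 3: a null line on the outer boundary of $U$.}
For $i\in\R$ let $E_i$ be the unbounded component of $V_i\setminus U$. For each
integer $i>s$ choose a boundary point $p_i\in U$ of $E_i$ in $V_i$. Replacing
$(Z,\tau)$ by $(\tau Z,\tau^{-1})$ if necessary, we have $p_i\in Z$ for infinitely
many $i$. Choose curves of our compact family through these points. A subsequence
converges to an inextendible causal curve $\eta\subset Z$.

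Each point of $I^-(\eta)$ lies in $I^-(p_i)\subset I^-(E_i)$ for some $i>s$. Now
$I^-(E_i)$ is disjoint from $U$, since $J^+(U)=U$. Also $I^-(E_i)\cap V_s$ is
connected by (C2), and it is unbounded by (C1) because its future contains $E_i$.
It therefore lies in $E_s$. We conclude that
\begin{equation}\label{eq:outer}
I^-(\eta)\cap U=\emptyset,\qquad I^-(\eta)\cap V_s\subset E_s.
\end{equation}
Since $\eta\subset U$, the first relation shows that $\eta$ is a null line.

\medskip\noindent\emph{Step 4: a fixed point.}
Theorem~\ref{thm:NS} gives a horizon
$N\subset\partial I^+(\eta)\cap\partial I^-(\eta)$. As $I^+(\eta)\subset Z$ and
$Z$ is closed, $N\subset Z$. So $\Sigma=N\cap V_s$ is a circle, bounding a closed
disc $D\subset V_s$. As $I^-(N)\subset I^-(\eta)$, \eqref{eq:outer} shows that
$E_s$ contains a one-sided collar of $\Sigma$. This is the outer collar, because
$E_s$ is connected, unbounded and disjoint from $\Sigma$.

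The connected set $U\cap V_s$ contains $\Sigma$ and misses this collar, so it lies
in $D$. In particular $\tau\Sigma\subset D$, and hence $\tau D\subset D$. By
Brouwer's theorem $\tau$ has a fixed point, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Suppose that $V$ is not $S^2$ or $\R P^2$ and that $M$ contains a null line.
After passing to a double cover if necessary, $V$ is orientable of positive genus.
Theorem~\ref{thm:NS} provides a horizon $N$, and $\Sigma=N\cap V_0$ is a circle.

Suppose that $\Sigma$ is contractible in $V_0$. Then $N$ lifts to a horizon
$\widetilde N$ in the universal cover, whose section $\widetilde\Sigma$ bounds a
disc in the plane $\widetilde V_0$. The sets
$I^\pm(\widetilde N)\cap\widetilde V_0$ are connected, by (C2) applied to the two
halves of $\widetilde N\setminus\widetilde\Sigma$. They miss $\widetilde\Sigma$ by
achronality, and they contain opposite collars of it. So one of them lies in the
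disc. After a time reversal if necessary, any generator of $\widetilde N$
contradicts Proposition~\ref{prop:particle}.

If $\Sigma$ is not contractible, Theorem~\ref{thm:cylinder} below gives
$M\cong\R^2\times S^1$. Then $\pi_1(V)\cong\mathbb Z$, which is false for a closed
surface.

(ii) Let $c$ be an inextendible timelike curve parametrized by $t$. Maximizing
geodesics from $c(-j)$ to $c(j)$ cross the compact set $V_0$, so a subsequence
converges to a causal line. By assumption this line is timelike, and
Theorem~\ref{thm:LS} applies. The Riemannian factor is a Cauchy surface, hence
diffeomorphic to $V$, and it has nonnegative Gauss curvature. If $V$ is not $S^2$
or $\R P^2$, then $\chi(V)\le0$, so $h$ is flat by Gauss--Bonnet.
\end{proof}

\section{A $2+1$ rigidity theorem for noncontractible horizons}\label{sec:cylinder}

This section supplies the result used above for noncontractible $\Sigma$. The
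Cauchy surfaces need not be compact here.

\begin{Theorem}[Noncontractible horizons]\label{thm:cylinder}
Let $(M,g)$ be a globally hyperbolic, null geodesically complete $3$-dimensional
spacetime which obeys the DEC and has orientable Cauchy surfaces. Suppose that a
horizon $N$ meets $V_0$ in a circle $\Sigma$ which is not contractible in $V_0$.
Then $(M,g)$ is isometric to $(\R^2\times S^1,\,-2\,du\,dv+dx^2)$, where $S^1$ has
the length of $\Sigma$.
\end{Theorem}

\subsection{Graphs in the horizon}

Let $x\in S^1$ be arc length on $\Sigma$, and let $k$ be a future generator field
of $N$ along $\Sigma$. Then $\nabla_{\partial_x}k=\omega k$ for a function $\omega$
on $\Sigma$. Replacing $k$ by $\exp(\psi)k$ adds $\psi'$ to $\omega$, so we may take
$\omega$ constant. By null completeness, $(v,x)\mapsto\exp(vk(x))$ identifies
$\R\times S^1$ with $N$. Put $k=\partial_v$ and $e=\partial_x$. Since $N$ is
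totally geodesic, $\partial_v\,g(e,e)=2g(\nabla_ek,e)=0$. Thus $e$ is a unit field,
and
\[
\nabla_kk=0,\qquad \nabla_ek=\nabla_ke=\omega k,\qquad \nabla_ee=\Gamma k
\]
for functions $\omega,\Gamma$ on $N$. Let $\ell$ complete $k,e$ to a null frame.

We have $R(k,e)k=(\partial_v\omega)k$. By \eqref{eq:curv} this means $G(k,k)=0$
and $G(k,e)=\partial_v\omega$, so Lemma~\ref{lem:DEC} shows that $\omega$ is
constant on all of $N$. Then $R(k,e)e=(\partial_v\Gamma-\omega^2)k$, and
\eqref{eq:curv} and the DEC give
\begin{equation}\label{eq:mono}
\partial_v\Gamma=\omega^2+G(k,\ell)\ge\omega^2.
\end{equation}

For $f\in C^\infty(S^1)$, the graph $S_f=\{v=f(x)\}$ is a spacelike circle with
unit tangent $T=e+f'k$. It satisfies
\[
\nabla_TT=Q[f]\,k,\qquad Q[f]:=f''+2\omega f'+\Gamma(f(x),x).
\]
Its null normal directions are $k$ and $\ell_f$, where $(k,\ell_f,T)$ is a null
frame, and its expansion along $\ell_f$ is $g(\nabla_T\ell_f,T)=Q[f]$. Consider the
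complete null geodesic $\sigma_{f,x}(u)=\exp(u\,\ell_f(x))$. By the Jacobi equation
and \eqref{eq:curv}, the focal points of $S_f$ along $\sigma=\sigma_{f,x}$ are the
zeros of the solution $y=y_{f,x}$ of
\begin{equation}\label{eq:jacobi}
y''+G(\sigma',\sigma')\,y=0,\qquad y(0)=1,\quad y'(0)=Q[f](x).
\end{equation}
The zeros of $y$ are simple, and $y$ is concave where it is positive. Hence $y$ is
nondecreasing on $[0,\infty)$ if it is positive there, and it is nonincreasing on
$(-\infty,0]$ if it is positive there.

\begin{Lemma}[Penrose's argument]\label{lem:penrose}
For every $f$ there are $x_+,x_-\in S^1$ such that $y_{f,x_+}>0$ on $[0,\infty)$
and $y_{f,x_-}>0$ on $(-\infty,0]$. In particular, $\min Q[f]\le0\le\max Q[f]$.
\end{Lemma}

\begin{proof}
The fundamental group of an orientable surface is torsion-free, so $\Sigma$
generates an infinite cyclic subgroup. Pass to the corresponding cover of $M$, and
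lift $N$ and $S_f$ to it; this does not change \eqref{eq:jacobi}. Each $V_s$ is now
an open annulus, which the noncontractible circle $N\cap V_s$ divides into two
components with noncompact closures.

For large integers $j$, the set $J^+(S_f)\cap V_j$ is compact with nonempty
interior. It therefore meets one of these components without containing it, so
there is a point $p_j\in V_j\cap\partial J^+(S_f)$ outside $N$. The geodesics from
$S_f$ in the direction $k$ stay in $N$. Hence (C4) gives
$p_j=\sigma_{f,x_j}(u_j)$ with $y_{f,x_j}>0$ on $[0,u_j)$.

Since $t(p_j)\to\infty$ and $S^1$ is compact, $u_j\to\infty$. For a limit point
$x_+$ of the $x_j$ we get $y_{f,x_+}\ge0$ on $[0,\infty)$. The inequality is strict
because zeros are simple. The time-dual argument gives $x_-$.
\end{proof}

\subsection{From Penrose's argument to flatness}

\begin{Lemma}[The horizon is flat]\label{lem:flat}
We have $\omega=0$, and $\Gamma=0$ after a substitution $v\mapsto v-f_0(x)$.
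\end{Lemma}

\begin{proof}
Let $m(v)$ be the mean value of $\Gamma(v,\cdot)$, and fix $v_0$. The equation
\[
f''+2\omega f'=m(v_0)-\Gamma(v_0,\cdot)
\]
has constant coefficients and a right side of mean zero. So it has a periodic
solution, to which we may add any constant. If we arrange $f\le v_0$, then
$Q[f]\le m(v_0)$ by \eqref{eq:mono}, and Lemma~\ref{lem:penrose} gives
$m(v_0)\ge0$. If we arrange $f\ge v_0$, we obtain $m(v_0)\le0$ in the same way.

Thus $m\equiv0$, and \eqref{eq:mono} forces $\omega=0$ and $\partial_v\Gamma=0$.
Finally, choose a periodic $f_0$ with $f_0''=-\Gamma$. Then $Q[f_0+c]=0$ for every
constant $c$, which says that $\Gamma=0$ in the new coordinates.
\end{proof}

We use these coordinates from now on. Then $k$ and $e$, and therefore also $\ell$,
are parallel along $N$, and $Q[f]=f''$.

\begin{Lemma}[No transversal focusing]\label{lem:nofocus}
For every point $(v_0,x_0)$ of $N$, the function $G(\sigma',\sigma')$ vanishes
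identically along the geodesic $\sigma(u)=\exp_{(v_0,x_0)}(u\ell)$.
\end{Lemma}

\begin{proof}
Suppose that it is not identically zero on $[0,\infty)$. Let $y=y_{f,x_0}$ for the
constant function $f=v_0$, so that $y'(0)=0$. If $y$ stayed positive on
$[0,\infty)$, it would be concave and nondecreasing there, hence constant,
contrary to \eqref{eq:jacobi}. So $y(u_1)<0$ for some $u_1>0$.

By continuity, $y_{f,x}(u_1)<0$ for all $x$ in an open interval $I\ni x_0$ and all
$f$ sufficiently $C^2$-close to $v_0$. Choose such an $f$ with $f''<0$ outside $I$.
Then no $y_{f,x}$ stays positive on $[0,\infty)$, which contradicts
Lemma~\ref{lem:penrose}. On $(-\infty,0]$ we argue in the same way, with $f''>0$
outside $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cylinder}]
Define $\Phi\colon\R^2\times S^1\to M$ by $\Phi(u,v,x)=\exp_{(v,x)}(u\ell)$, and
transport $(k,\ell,e)$ parallel along the $u$-curves, so that
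$\partial_u\Phi=\ell$. Lemmas~\ref{lem:nofocus} and~\ref{lem:DEC} give
$G(\ell,\ell)=G(\ell,e)=0$. By \eqref{eq:curv},
\[
R(e,\ell)\ell=0,\qquad R(k,\ell)\ell=-G(e,e)\,\ell.
\]
The Jacobi fields $\partial_x\Phi$ and $\partial_v\Phi$ have initial values $e$ and
$k$. Their initial derivatives vanish because $\ell$ is parallel along $N$.
Therefore
\[
\partial_x\Phi=e,\qquad\partial_v\Phi=k+H\ell,
\]
where $\partial_u^2H=G(e,e)$ and $H=\partial_uH=0$ at $u=0$. Thus $\Phi$ is a local
diffeomorphism, and
\[
\Phi^*g=-2\,du\,dv-2H\,dv^2+dx^2.
\]
For a metric of this form
$\nabla_{\partial_x}\partial_x=\nabla_{\partial_u}\partial_x=0$. So
$R(\ell,e)e=0$, and $G(k,\ell)=0$ by \eqref{eq:curv}. Lemma~\ref{lem:DEC} now gives
$G(e,e)=0$, whence $H=0$.

Consequently $\Phi$ is a local isometry from the geodesically complete manifold
$(\R^2\times S^1,\,-2\,du\,dv+dx^2)$ to a connected manifold. Such a map is a
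covering \cite[Cor.~7.29]{ONeill}. Every point with $u\ne0$ is joined to
$\{u=0\}$ by a timelike segment, so the achronality of $N$ gives
$\Phi^{-1}(N)=\{u=0\}$. Since $\Phi$ is injective on this set, the covering has one
sheet.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An application to null foliated spacetimes}\label{sec:foliated}

In \cite{GLO} the following result (Theorem~4.1 there) is a step towards
Theorem~\ref{thm:main}. We can now reverse the order. The first paragraph of the
proof follows \cite{GLO}. The second replaces their study of periods and holonomy
by a classical property of parallel null fields, cf.\ \cite{Eisenhart}.

\begin{Corollary}
Suppose that a null geodesically complete $3$-dimensional spacetime $(M,g)$ obeys
the DEC, has a smooth compact spacelike Cauchy surface $V$, and is smoothly
foliated by totally geodesic null hypersurfaces. Then
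$(M,g)\cong(\R\times V,-dt^2+h)$, where $(V,h)$ is a flat torus or Klein bottle.
\end{Corollary}

\begin{proof}
Let $k$ be a future generator field of the foliation. Complete it locally to a null
frame with $e$ tangent to the surfaces $V_s$. This determines $e$ up to sign, so
$V$ carries a line field and $\chi(V)=0$. Since the leaves are totally geodesic,
$G(k,k)=0$ by \eqref{eq:curv}, and
\[
\nabla_Xk=\beta(X)k+z\,g(X,k)\,e
\]
for a one-form $\beta$ and a function $z$ defined up to sign. Then
$g([\ell,e],k)=z-\beta(e)$, and
\[
0\le G(k,\ell)=g(R(\ell,e)k,e)=-z\beta(e)+e(z)-z\,g([\ell,e],k)=e(z)-z^2.
\]
At a maximum of $z^2$ on $V_s$ we have $z\,e(z)=0$, and so $z=0$. Hence $z\equiv0$
and $G(k,\ell)=0$. By Lemma~\ref{lem:DEC}, $G=\rho\,k^\flat\otimes k^\flat$ with
$\rho\ge0$. This tensor is trace-free, so $\Ric=G$ and the SEC holds. The line
bundle spanned by $k$ is parallel, and \eqref{eq:curv} shows that it is flat. The
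universal cover therefore carries a parallel null field $K$.

The field $K$ is Killing, and it is complete because its integral curves are null
geodesics. Let $\Psi$ be its flow. Given a timelike vector $X$, put
$\lambda=g(X,X)/(2g(X,K))$. Then $X-\lambda K$ is null, so it is the initial
velocity of a complete geodesic $\nu$. As $K$ is parallel,
$s\mapsto\Psi_{\lambda s}(\nu(s))$ is a complete geodesic with initial velocity
$X$. Thus $M$ is timelike geodesically complete, and Theorem~\ref{thm:main}
applies.
\end{proof}

\end{document}
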